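\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Assumption}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cip}{\xrightarrow{p}}
\newcommand{\cil}{\xrightarrow{\mathcal{L}}}
\newcommand{\sumj}{\sum_{j=1}^{n}}
\newcommand{\sumi}{\sum_{i=1}^{k}}
\newcommand{\tes}{\hat{\theta}_{n}}
\newcommand{\aes}{\hat{\alpha}_{n}}
\newcommand{\ges}{\hat{\gamma}_{n}}
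\newcommand{\btes}{\hat{\theta}_{n}^{\bB}}
\newcommand{\pb}{P^{\bB}}
\newcommand{\eb}{E^{\bB}}
\DeclareMathOperator{\diag}{diag}

\title[Bootstrap consistency for misspecified SDE models]
{A short proof of bootstrap consistency for misspecified ergodic L\'evy driven stochastic differential equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Uehara's theorem on the block weighted bootstrap for Gaussian quasi-likelihood estimators in possibly misspecified ergodic L\'evy driven models. One law of large numbers and one martingale array handle the estimator and its bootstrap version together, for Wiener and pure-jump noise. Asymptotic normality of the estimator, an input of the original proof, is obtained along the way. No condition on the Blumenthal--Getoor index is needed. We also correct several slips in the printed statement, and show by an example that the uniform approximation of distribution functions requires a nondegeneracy condition which was left implicit.
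\end{abstract}

\maketitle

\section{Introduction}
Let the data come from the scalar equation
\begin{equation}\label{dg}
dX_t=A(X_t)dt+C(X_{t-})dZ_t,
\end{equation}
where $Z$ is a standard Wiener process or a pure-jump L\'evy process, independent of $X_0$. Let $(\mcf_t)$ be the augmented filtration generated by $X_0$ and $Z$. The path is recorded at the times $t_j=jh_n$, $0\le j\le n$, with $T_n:=nh_n\to\infty$ and $nh_n^2\to0$. The statistician fits
\begin{equation*}
dX_t=a(X_t,\al)dt+c(X_{t-},\gam)dZ_t,
\end{equation*}
with $\theta=(\gam,\al)$ in a bounded convex domain $\Theta=\Theta_\gam\times\Theta_\al\subset\R^{p_\gam}\times\R^{p_\al}=\R^p$. The fitted family need not contain $(A,C)$.

The Gaussian quasi maximum likelihood estimator (GQMLE) is asymptotically normal in this setting. For correct models see Kessler \cite{Kes97} (Wiener noise) and Masuda \cite{Mas13} (jumps); for incorrect ones see Uchida and Yoshida \cite{UY11} and Uehara \cite{Ueh19}. The rate depends on the case, and under misspecification the variance involves the solution of a Poisson equation. Uehara \cite[Theorem 3.7]{Ueh20} showed that a block weighted bootstrap with a data-driven normalization reproduces the limit law without knowledge of the case. We know of no other proof of this theorem. General results on dependent multiplier schemes, such as \cite{NY26}, start from a stationary score sequence which already obeys a central limit theorem.

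The proof in \cite{Ueh20} estimates a series of sums of squared block sums. It then expands the bootstrap score to second order on growing balls, once for the scale and once for the drift, using Sobolev's inequality and a topological theorem on the existence of roots. It imports the four asymptotic normality theorems above, as well as a H\"older estimate for the Poisson equation. The proof below uses none of these. It has three parts.
\begin{enumerate}
\item Under the joint law of the data and the weights, one uniform law of large numbers gives the existence, consistency and linearization of both estimators.
\item On a single sampling interval, the score equals a martingale increment plus a telescoping term, up to an error whose first two moments are small. Independent weights do not affect the summation of such errors.
\item The normalized block increments $\xi_i$ of the martingale satisfy $\sum_i\xi_i^{\otimes2}\cip\Sigma$ and $\sum_iE|\xi_i|^4\to0$. These two facts give both central limit theorems.
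\end{enumerate}
Only textbook results are quoted.

Several ingredients are borrowed. The decomposition into a martingale and a telescoping term goes back to Gordin \cite{Gor69} and, for Markov processes in continuous time, to Bhattacharya \cite{Bha82}. It was brought to this problem in \cite{UY11,Ueh19}, and the appeal to martingale representation is from \cite{Ueh19}. The bound on the weighted telescoping term is from \cite{Ueh20}. Chatterjee and Bose \cite[Theorems 3.1 and 3.2]{CB05} already derive both central limit theorems from one condition on a martingale array. The antiderivative in Lemma \ref{lln} is a discrete form of a familiar device for scalar diffusions (cf.\ \cite{Kut04}).

As for notation, we write $h=h_n$, $T=T_n$, $\D_jY=Y_{t_j}-Y_{t_{j-1}}$ and $y^{\otimes2}=yy^\top$. Pairs of vectors are read as columns, and $|\cdot|$ is the Euclidean norm, also for matrices. For a function $F(x,\theta)$ we put $F_t(\theta)=F(X_t,\theta)$; an omitted parameter equals the value $\theta^\star$ defined below. The letter $R$ denotes a function $K(1+|x|^K)$, where $K$ may change at each occurrence but does not depend on $n$, on $\theta$ or on time. The constants in $\lesssim$ are uniform in the same sense. The semigroup of $X$ is $P_t$, and $E_x$ refers to the start $X_0=x$. The L\'evy measure and the compensated jump measure of $Z$ are $\nu_0$ and $\tilde N$; both vanish for Wiener noise.

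Section \ref{sec:ass} fixes the estimator and the assumptions. Section \ref{sec:main} states the theorem and compares it with the printed one. Section \ref{sec:ex} gives the example on degeneracy, and Section \ref{sec:proofs} contains the proofs.

\section{Gaussian quasi-likelihood estimation and assumptions}\label{sec:ass}
Put
\begin{align*}
\HH_{1,n}(\gam)&=-\frac1{2h}\sumj\Big\{h\log c^2_{t_{j-1}}(\gam)+\frac{(\D_jX)^2}{c^2_{t_{j-1}}(\gam)}\Big\},\\
\HH_{2,n}(\gam,\al)&=-\frac1{2h}\sumj\frac{(\D_jX-ha_{t_{j-1}}(\al))^2}{c^2_{t_{j-1}}(\gam)}.
\end{align*}
The GQMLE $\tes=(\ges,\aes)$ consists of a maximizer $\ges$ of $\HH_{1,n}$ on $\bar\Theta_\gam$ and a maximizer $\aes$ of $\HH_{2,n}(\ges,\cdot)$ on $\bar\Theta_\al$. Maximizers are always chosen measurably. With $\pi_0$ as in Assumption \ref{stab}, the target $\theta^\star=(\gam^\star,\al^\star)$ maximizes
\[
\HH_1(\gam)=-\frac12\pi_0\Big(\log c^2(\cdot,\gam)+\frac{C^2}{c^2(\cdot,\gam)}\Big),\qquad
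\HH_2(\al)=-\frac12\pi_0\Big(\frac{(A-a(\cdot,\al))^2}{c^2(\cdot,\gam^\star)}\Big).
\]

\begin{Assumption}\label{ident}
$\theta^\star\in\Theta$, and there is $\chi>0$ such that, on $\Theta$,
\[
\HH_1(\gam)-\HH_1(\gam^\star)\le-\chi|\gam-\gam^\star|^2,\qquad
\HH_2(\al)-\HH_2(\al^\star)\le-\chi|\al-\al^\star|^2.
\]
\end{Assumption}

\begin{Assumption}\label{smooth}
$A$ and $C$ are Lipschitz and have second derivatives bounded by $R$. The functions $1/c$, $\p_x^i\p_\al^la$ and $\p_x^i\p_\gam^lc$ $(0\le i\le1,\ 0\le l\le3)$ are continuous on $\R\times\bar\Theta$ and bounded by $R(x)$.
\end{Assumption}

\begin{Assumption}\label{stab}
There is a probability measure $\pi_0$ with $\pi_0(C^2)>0$ such that the following holds for each $q>0$. We have $\sup_tE|X_t|^q<\infty$, and for some $K,\lambda>0$,
\begin{equation}\label{erg}
|P_tF(x)-\pi_0(F)|\le Ke^{-\lambda t}(1+|x|^q),\qquad t\ge0,\ x\in\R,
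\end{equation}
for all measurable $F$ with $|F(y)|\le1+|y|^q$.
\end{Assumption}

It follows that $\pi_0$ is invariant, that it has all moments, and that $E_xR(X_t)\le R(x)$. Define the following functions of $x$, at $\theta=\theta^\star$:
\[
u_1=\frac{\p_\gam c}{c^3},\qquad u_2=\frac{\p_\al a}{c^2},\qquad
\phi=\begin{pmatrix}u_1(C^2-c^2)\\u_2(A-a)\end{pmatrix},\qquad
g=\int_0^\infty P_t\phi\,dt.
\]
Since $\pi_0(\phi)=(\p_\gam\HH_1(\gam^\star),\p_\al\HH_2(\al^\star))=0$, the last integral converges by \eqref{erg}, and $|g|\le R$.

\begin{Assumption}\label{noise}
One of the following holds.
\begin{enumerate}
\item $Z$ is a standard Wiener process, and $A\p_xf+\frac12C^2\p_x^2f=\phi$ has a solution $f=(f_1,f_2)$ with $|f|+|\p_xf|\le R$.
\item $Z$ is a pure-jump L\'evy process with all moments, $EZ_1=0$ and $EZ_1^2=1$.
\end{enumerate}
\end{Assumption}

In (1) a solution is understood, as usual, to be a $C^1$ function to which It\^o's formula applies. Apart from the condition $\pi_0(C^2)>0$, discussed in Remark \ref{compare}, these assumptions are contained in Assumptions 2.1--2.5 of \cite{Ueh20}.

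We distinguish three cases:
\begin{itemize}
\item[(D0)] $Z$ is a Wiener process and $C^2\equiv c^2(\cdot,\gam^\star)$;
\item[(D1)] $Z$ is a Wiener process and $C^2\not\equiv c^2(\cdot,\gam^\star)$;
\item[(J)] $Z$ is a pure-jump process.
\end{itemize}
Case (D0) contains the correctly specified diffusion case of \cite{Ueh20} and also allows a wrong drift. Case (D1) is its misspecified diffusion case, and (J) contains both of its jump cases. In a correctly specified model $\theta^\star$ is the true value, so that $\phi=g=0$.

\section{Main results}\label{sec:main}
\subsection{Adjustment of the rate}
The normalization of \cite{Ueh20} uses
\begin{align*}
b_n&=\frac{\sumj(\D_jX)^4}{\sumj(\D_jX)^2}+\exp\big(-|U_n|-|U_n|^{-1}\big),\\
U_n&=\frac1n\sumj\Big\{\frac{(\D_jX)^4}{3h^2}-\frac{2(\D_jX)^2c^2_{t_{j-1}}(\ges)}{h}+c^4_{t_{j-1}}(\ges)\Big\}.
\end{align*}
Let $\ep_n=h$ in case (D0) and $\ep_n=1$ otherwise. The next statement corresponds to \cite[Proposition 3.1]{Ueh20}; we prove it as well.

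\begin{Prop}\label{rate}
Under Assumptions \ref{ident}--\ref{noise}, $b_n/\ep_n\cip b^\star$ for a constant $b^\star\in(0,\infty)$.
\end{Prop}

We set
\begin{gather*}
A_n=\sqrt T\diag(\ep_n^{-1/2}I_{p_\gam},I_{p_\al}),\qquad
\hat A_n=\sqrt T\diag(b_n^{-1/2}I_{p_\gam},I_{p_\al}),\\
\hat B_n=T^{-1}\hat A_n,\qquad B^\star=\diag((b^\star)^{-1/2}I_{p_\gam},I_{p_\al}).
\end{gather*}
Thus $\hat A_nA_n^{-1}\cip B^\star$.

\subsection{The bootstrap estimator}
Split $\{1,\dots,n\}$ into $k=k_n$ consecutive blocks $B_1,\dots,B_k$ of equal size $n/k\in\mathbb N$. With $\ell=T/k$, block $B_i$ covers the time interval $J_i=((i-1)\ell,i\ell]$, and it receives a weight $w_i$.

\begin{Assumption}\label{weights}
$k\to\infty$ and $k/T\to0$. The weights $w=(w_i)_{i\ge1}$ are i.i.d.\ with mean $1$ and variance $1$, and are independent of $(X_0,Z)$.
\end{Assumption}

We write $\pb$ and $\eb$ for probability and expectation given $(X_0,Z)$. The symbol $r_{nB}$ denotes any random vector with $\pb(|r_{nB}|>\delta)\cip0$ for all $\delta>0$.

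For a sequence $v=(v_i)$ put $v_{(j)}=v_i$ when $j\in B_i$, and let $\one=(1,1,\dots)$. Multiplying the $j$th summands of $\HH_{1,n}$ and $\HH_{2,n}$ by $v_{(j)}$ defines $\HH^v_{1,n}$ and $\HH^v_{2,n}$. The weighted score $\G^v_n=(\G^v_{1,n},\G^v_{2,n}):=(n^{-1}\p_\gam\HH^v_{1,n},T^{-1}\p_\al\HH^v_{2,n})$ is
\[
\G_n^v(\theta)=\frac1T\sumj v_{(j)}\psi_j(\theta),\qquad
\psi_j(\theta)=\begin{pmatrix}
\dfrac{\p_\gam c_{t_{j-1}}(\gam)}{c^3_{t_{j-1}}(\gam)}\{(\D_jX)^2-hc^2_{t_{j-1}}(\gam)\}\\[4mm]
\dfrac{\p_\al a_{t_{j-1}}(\al)}{c^2_{t_{j-1}}(\gam)}\{\D_jX-ha_{t_{j-1}}(\al)\}
\end{pmatrix}.
\]
Its Jacobian is block lower triangular. Let $\hat\Gamma_n=\p_\theta\G^\one_n(\tes)$, and let $\bar\Gamma_n$ be the block diagonal part of $\hat\Gamma_n$. Put $\G^\bB_n(\theta)=(\G^w_{1,n}(\gam),\G^w_{2,n}(\ges,\al))$. A \emph{bootstrap estimator} is a consistent root of $\G_n^\bB$, that is, a statistic $\btes$ with
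\begin{equation}\label{root}
\pb\big(\btes\in\Theta,\ \G_n^\bB(\btes)=0\big)=1-o_p(1),\qquad \btes-\tes=r_{nB}.
\end{equation}

To describe its expansion, let
\[
\sigma=\begin{pmatrix}\sigma_1\\\sigma_2\end{pmatrix}=\begin{pmatrix}-\p_xf_1\\u_2-\p_xf_2\end{pmatrix}C,\qquad
\tau(x,z)=\begin{pmatrix}(u_1C^2)(x)z^2\\(u_2C)(x)z\end{pmatrix}+g(x+C(x)z)-g(x),
\]
and define block integrals $m_i$ and a matrix $\Sigma$ as follows.
\begin{itemize}
\item In case (D0),
\begin{gather*}
m_i=\sum_{j\in B_i}\int_{t_{j-1}}^{t_j}\begin{pmatrix}2(\p_\gam c/c)_{t_{j-1}}(Z_s-Z_{t_{j-1}})\\\sigma_2(X_s)\end{pmatrix}dZ_s,\\
\Sigma=\diag\big(2\pi_0((\p_\gam c/c)^{\otimes2}),\ \pi_0(\sigma_2^{\otimes2})\big).
\end{gather*}
\item In case (D1),
\[
m_i=\int_{J_i}\sigma(X_s)dZ_s,\qquad\Sigma=\pi_0(\sigma^{\otimes2}).
\]
\item In case (J),
\[
m_i=\int_{J_i}\int_\R\tau(X_{s-},z)\tilde N(ds,dz),\qquad\Sigma=\iint\tau(x,z)^{\otimes2}\nu_0(dz)\pi_0(dx).
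\]
For a correctly specified model, $\tau=(z^2\p_\gam c/c,\ z\,\p_\al a/c)$.
\end{itemize}

\begin{Thm}\label{main}
Under Assumptions \ref{ident}--\ref{noise} and \ref{weights}, a bootstrap estimator exists. For any such estimator put
\[
W_n=\hat A_n\hat\Gamma_n(\tes-\theta^\star),\quad
W_n^\bB=\hat A_n\bar\Gamma_n(\btes-\tes),\quad
S_n=\hat B_n\sumi(w_i-1)\sum_{j\in B_i}\psi_j(\tes).
\]
Then
\begin{align}
W_n^\bB&=-S_n+r_{nB},\label{exp1}\\
S_n&=\hat B_n\sumi(w_i-1)m_i+r_{nB}.\label{exp2}
\end{align}
For a correctly specified diffusion, $\sigma_2(X_s)$ in $m_i$ may be replaced by $(\p_\al a/c)_{t_{j-1}}$.

Moreover $W_n\cil N(0,B^\star\Sigma B^\star)$, and the $\pb$-law of $W_n^\bB$ converges weakly in probability to the same limit. If no diagonal entry of $\Sigma$ is zero, which is automatic for correctly specified models, then
\begin{equation}\label{kol}
\sup_{x\in\R^p}\big|\pb(W_n^\bB\le x)-P(W_n\le x)\big|\cip0.
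\end{equation}
\end{Thm}

\begin{Rem}\label{compare}
This is Theorem 3.7 of \cite{Ueh20}, with the following necessary corrections. All comments refer to the arXiv text.
\begin{enumerate}
\item The printed conditions $Ew_i=Ew_i^2=1$ force $w_i\equiv1$. Variance one is meant, as for the beta weights used there. Also, the printed condition $k=O(T^\delta)$ allows $k=1$, for which $\tes$ itself solves the bootstrap equation. The original proof uses $k\to\infty$.
\item The original proof divides by $\pi_0(C^2)$. If this number vanishes, $b_n$ can be $0/0$: take $A(x)=-2x$, $C(x)=-x$, $X_0=0$ and a compensated Poisson process $Z$.
\item The summands in \cite{Ueh20} are $\diag(-I_{p_\gam},I_{p_\al})\psi_j$, and its functions $g_1,g_2$ correspond to $g=(-g_1,g_2)$. In that notation, \eqref{exp1} is the first printed expansion with the sign of the drift row corrected. Formula \eqref{exp2} gives the four printed martingale forms, with a minus sign restored in the terms containing $\p_\gam c$.
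\item The condition on the diagonal of $\Sigma$ is not printed, but \eqref{kol} can fail without it; see Section \ref{sec:ex}.
\end{enumerate}
The root constructed in \cite{Ueh20} lies in a shrinking ball around $\tes$, so it is covered by \eqref{root}. In other respects our hypotheses are weaker. We need no bound on the Blumenthal--Getoor index and no power rate for $k$, and the weights need neither be nonnegative nor have more than two moments.
\end{Rem}

\section{A degenerate example}\label{sec:ex}
Fit the constant coefficients $a=\al\in(-1,1)$ and $c=\gam\in(\gam^\star/2,2\gam^\star)$, where $\gam^\star=\pi_0(C^2)^{1/2}$. Let $X$ be any process for which Assumptions \ref{smooth}--\ref{noise} hold, for instance a Gaussian Ornstein--Uhlenbeck process. Invariance gives $\pi_0(A)=0$. Hence Assumption \ref{ident} holds with $\al^\star=0$, and the limit of $\hat\Gamma_n$ is diagonal and negative definite, as \cite{Ueh20} requires.

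Let $d_i=X_{i\ell}-X_{(i-1)\ell}$ and $\bar w=k^{-1}\sum_iw_i$. With probability tending to one,
\[
T\aes=X_T-X_0,\qquad T\aes^\bB=\bar w^{-1}\sumi w_id_i,
\]
and the second row of $\hat\Gamma_n$ is $(0,-\ges^{-2})$. So the drift coordinate of $\sqrt\ell\,W_n$ is $O_p(k^{-1/2})$, while that of $\sqrt\ell\,W_n^\bB$ is
\begin{equation}\label{ex}
-\frac1{\ges^2\bar w\sqrt k}\sumi(w_i-1)d_i+r_{nB}.
\end{equation}

Let $s^2$ be twice the variance of $\pi_0$. It is positive, since a constant stationary solution would force $\pi_0(C^2)=0$. Two applications of \eqref{erg} give
\[
\big|E[d_i^2\mid\mcf_{(i-2)\ell}]-s^2\big|\le e^{-\lambda\ell}R(X_{(i-2)\ell}),\qquad i\ge2.
\]
As $Ed_i^4\lesssim1$, we get $k^{-1}\sum_id_i^2\to s^2$ in $L^2$ and $\max_id_i^2/k\cip0$. By Lindeberg's theorem, applied as in Section \ref{sec:thm}, the $\pb$-law of \eqref{ex} tends to $N(0,s^2/(\gam^\star)^4)$ in probability. The supremum in \eqref{kol} is unchanged by scaling, so it is at least $1/2-o_p(1)$.

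\section{Proofs}\label{sec:proofs}
We work under the joint law of $(X_0,Z,w)$ and assume $h\le1\le\ell$. A conditional probability tends to zero in probability exactly when its mean tends to zero. Hence \emph{$r_{nB}$ and $o_p(1)$ mean the same thing}. The letter $v$ stands for $\one$, $w$ or $w-\one$. We put
\[
Q_t=[Z]_t-t=\int_0^t\int_\R z^2\tilde N(ds,dz),
\]
which is zero for Wiener noise.

Besides It\^o calculus and the theorems of Lindeberg and P\'olya, we use four standard facts.
\begin{itemize}
\item[(F1)] For $Y\in\{Z,Q\}$, predictable $H$, $q\ge2$ and $t\le2$, we have $E|\int_0^tH\,dY|^q\lesssim\int_0^tE|H_s|^qds$. For Wiener noise the right side may be multiplied by $t^{q/2-1}$ (the Burkholder and Kunita inequalities, \cite[Section 4.4]{App09}).
\item[(F2)] Martingale differences satisfy $E|\sum_{r=1}^Nd_r|^4\lesssim N\sum_{r=1}^NE|d_r|^4$ (\cite[Theorem 2.10]{HH80} and the Cauchy--Schwarz inequality).
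\item[(F3)] If a martingale difference array satisfies $E\max_i|\xi_i|^2\to0$ and $\sum_i\xi_i^{\otimes2}\cip\Sigma$ with $\Sigma$ constant, then $\sum_i\xi_i\cil N(0,\Sigma)$ (\cite{McL74}, \cite[Section 3.2]{HH80}).
\item[(F4)] In case (J), every square-integrable $(\mcf_t)$-martingale starting at zero has the form $\int_0^t\int H(s,z)\tilde N(ds,dz)$, where $H$ is predictable and $E\int_0^t\int|H|^2\nu_0(dz)ds<\infty$ (\cite[Theorem III.4.34]{JS03}).
\end{itemize}

\subsection{Auxiliary results for weighted sums}
By (F1), $E_x|X_t-x|^q\le tR(x)$ for $q\ge2$ and $t\le2$, with $t^{q/2}$ in place of $t$ for Wiener noise. Since $R(y)\le R(x)R(y-x)$, it follows that
\begin{equation}\label{inc}
E_x\big[|X_t-x|^2R(X_t)\big]\le tR(x),\qquad t\le2.
\end{equation}

Let $\rho$ be a functional of the starting point $x$ and of the noise on $[0,h]$. Let $\rho_j$ be the same functional of $X_{t_{j-1}}$ and of the increments of $Z$ on $[t_{j-1},t_j]$. If $|E_x\rho|\le\delta_1R(x)$ and $E_x|\rho|^2\le\delta_2R(x)$, then
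\begin{equation}\label{sum}
\Big\|\sumj v_{(j)}\rho_j\Big\|_{L^2}\lesssim n\delta_1+\sqrt{n\delta_2},
\end{equation}
because the variables $v_{(j)}(\rho_j-E[\rho_j\mid\mcf_{t_{j-1}}])$ are orthogonal.

We write $\eta\approx\eta'$ if $\rho=\eta-\eta'$ satisfies these bounds with $\delta_1=h^{3/2}$ and $\delta_2=h^2$. Such relations can be added, and multiplied by functions of $x$ of polynomial growth. By \eqref{sum},
\begin{equation}\label{neg}
\rho\approx0\quad\Longrightarrow\quad\frac1{\sqrt T}\sumj v_{(j)}\rho_j=O_p\big(\sqrt{nh^2}+\sqrt h\big)=o_p(1).
\end{equation}

\begin{Lem}\label{step}
Let $X_0=x$, $\D=X_h-x$ and $e=\D-C(x)Z_h$.
\begin{enumerate}
\item If $F\in C^1$, $|F'|\le R$ and $Y_s\in\{s,Z_s,Q_s\}$, then $\int_0^hF(X_{s-})dY_s\approx F(x)Y_h$.
\item $\D\approx hA(x)+C(x)Z_h$ and $\D^2\approx C^2(x)(h+Q_h)$.
\item $E_xe^4\le h^2R(x)$. For Wiener noise, $E_xe^4\le h^4R(x)$ and $h^{-1/2}\D^2\approx h^{-1/2}C^2(x)Z_h^2$.
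\end{enumerate}
\end{Lem}

\begin{proof}
If $|H(x,y)|\le|y-x|R(x)R(y)$, then $\int_0^hH(x,X_{s-})dY_s\approx0$. Indeed, by \eqref{inc} the $ds$-integral has $L^2$-norm at most $h^{3/2}R(x)$, and the other two integrals are centered with second moment at most $h^2R(x)$. This gives (1). It also gives (2), in view of \eqref{dg} and
\begin{equation}\label{ito}
\D^2=2\int_0^h(X_{s-}-x)dX_s+\int_0^hC^2(X_{s-})(ds+dQ_s).
\end{equation}

The bounds on $e=\int_0^hA_sds+\int_0^h(C_{s-}-C(x))dZ_s$ follow from (F1). For Wiener noise put $\rho=\D^2-C^2(x)Z_h^2=e(e+2C(x)Z_h)$. The Cauchy--Schwarz inequality gives $E_x\rho^2\le h^3R(x)$. By \eqref{ito},
\[
E_x\rho=\int_0^hE_x\big[2(X_s-x)A(X_s)+C^2(X_s)-C^2(x)\big]ds.
\]
By Taylor's formula, the bracket differs from $(2A+(C^2)')(x)(X_s-x)$ by at most $|X_s-x|^2R(x)R(X_s)$. Since $|E_x(X_s-x)|\le sR(x)$, we get $|E_x\rho|\le h^2R(x)$. Thus $h^{-1/2}\rho\approx0$.
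\end{proof}

\begin{Lem}\label{lln}
Let $F$, $\p_\theta F$ and $\p_x\p_\theta F$ be continuous on $\R\times\bar\Theta$ and bounded by $R(x)$. Let $(D_j,\mu)$ be one of $(h,1)$, $(\D_jX,A)$ and $((\D_jX)^2,C^2)$. Then, for $v\in\{\one,w\}$,
\[
\sup_{\theta\in\bar\Theta}\Big|\frac1T\sumj v_{(j)}F_{t_{j-1}}(\theta)D_j-\pi_0(F(\cdot,\theta)\mu)\Big|\cip0.
\]
\end{Lem}

\begin{proof}
Fix $\theta$. By Lemma \ref{step}(2) and \eqref{sum} with $(\delta_1,\delta_2)=(h^{3/2},h)$, replacing $D_j$ by $h\mu_{t_{j-1}}$ costs $O_p(h^{1/2}+T^{-1/2})$. For $\bar F=F\mu-\pi_0(F\mu)$, \eqref{erg} gives $|E[\bar F_s\bar F_t]|\lesssim e^{-\lambda|t-s|}$. So the average of $\bar F_{t_{j-1}}$ over any one block has second moment $\lesssim1/\ell$, and
\[
E\Big|\frac1n\sumj v_{(j)}\bar F_{t_{j-1}}\Big|\lesssim \ell^{-1/2}E|v_1|\to0.
\]
Since $n^{-1}\sum_jv_{(j)}=k^{-1}\sum_iv_i\cip1$, convergence holds at each $\theta$.

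For uniformity it suffices to show that
\begin{equation}\label{lip}
E\sup_\theta\Big|\sum_{j\in B_i}\p_\theta F_{t_{j-1}}(\theta)D_j\Big|\lesssim\ell,\qquad 1\le i\le k.
\end{equation}
Indeed, the Lipschitz constant of the weighted average is then bounded in $L^1$, and we can pass to a finite net in $\bar\Theta$. For $D_j=h$ and $D_j=(\D_jX)^2$, \eqref{lip} follows by bounding each term. For $D_j=\D_jX$, let $\Phi(x,\theta)=\int_0^x\p_\theta F(y,\theta)dy$. Taylor's formula gives
\[
\sup_\theta\big|\p_\theta F_{t_{j-1}}(\theta)\D_jX-\{\Phi_{t_j}(\theta)-\Phi_{t_{j-1}}(\theta)\}\big|\le(\D_jX)^2R(X_{t_{j-1}})R(X_{t_j}).
\]
The terms in braces telescope, and the right side has mean $\lesssim h$ by \eqref{inc}. So the left side of \eqref{lip} is $\lesssim1+\ell$.
\end{proof}

The next lemma deals with the misspecification. Continuity is the only regularity of $g$ that we need in case (J).

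\begin{Lem}\label{poisson}
For any initial law with all moments, $L_t=g(X_t)-g(X_0)+\int_0^t\phi(X_s)ds$ is a square-integrable martingale. It equals $-\int_0^t(C\p_xf)(X_s)dZ_s$ for Wiener noise, and
\[
\int_0^t\int_\R\{g(X_{s-}+C_{s-}z)-g(X_{s-})\}\tilde N(ds,dz)
\]
in case (J).
\end{Lem}

\begin{proof}
The first claim follows from $|g|\le R$, the identity $P_tg-g=-\int_0^tP_s\phi\,ds$ and the Markov property. For Wiener noise, It\^o's formula gives $P_tf-f=\int_0^tP_s\phi\,ds$. Letting $t\to\infty$ we find $g=\pi_0(f)-f$, and It\^o's formula then identifies $L$.

For either noise, Gronwall's lemma shows that the solutions started at $x$ and $y$ satisfy $E|X_t^x-X_t^y|^2\le e^{Kt}|x-y|^2$. Their moments are locally bounded in the starting point. Therefore
\begin{equation}\label{feller}
P_tF\text{ is continuous whenever $F$ is continuous and }|F|\le R.
\end{equation}
By \eqref{erg} and dominated convergence, $g$ is continuous.

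In case (J) it follows that a jump of $Z$ of size $z$ at time $s$ makes $L$ jump by $H'(s,z):=g(X_{s-}+C_{s-}z)-g(X_{s-})$. The same jump equals $H(s,z)$, where $H$ represents $L$ as in (F4). Hence $|H-H'|^2$ has integral zero against the jump measure of $Z$. By compensation, $E\int_0^t\int|H-H'|^2\nu_0(dz)ds=0$.
\end{proof}

For $t$ on the grid $\{0,h,2h,\dots\}$, define the martingale
\[
M_t=L_t+\begin{pmatrix}\int_0^t(u_1C^2)_{s-}dQ_s+M'_t\\[1mm]\int_0^t(u_2C)_{s-}dZ_s\end{pmatrix},
\]
where $M'=0$ in cases (D1) and (J), and in case (D0)
\[
M'_t=h^{-1/2}\sum_{1\le j\le t/h}(u_1C^2)_{t_{j-1}}\{(\D_jZ)^2-h\}.
\]
In case (D0) we have $u_1C^2=\p_\gam c/c$, and the scale components of $\phi$, $g$ and $L$ vanish. Hence, by Lemma \ref{poisson} and It\^o's formula, in all three cases
\begin{equation}\label{xi}
\xi_i:=T^{-1/2}(M_{i\ell}-M_{(i-1)\ell})=T^{-1}A_nm_i.
\end{equation}

\begin{Lem}\label{mart}
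For $v\in\{\one,w-\one\}$,
\begin{equation}\label{score}
A_n\G_n^v(\theta^\star)=\sumi v_i\xi_i+o_p(1).
\end{equation}
Moreover,
\begin{equation}\label{two}
\sumi E|\xi_i|^4\to0,\qquad\sumi\xi_i^{\otimes2}\cip\Sigma.
\end{equation}
\end{Lem}

\begin{proof}
\textbf{Proof of \eqref{score}.} Let $X_0=x$. Apply Lemma \ref{step}(2), or (3) for the scale component in case (D0), and then Lemma \ref{step}(1). This gives
\[
T^{-1/2}A_n\psi_1(\theta^\star)\approx h\phi(x)+\begin{pmatrix}(u_1C^2)(x)Q_h+M_h'\\(u_2C)(x)Z_h\end{pmatrix}\approx M_h-\{g(X_h)-g(x)\}.
\]
By \eqref{neg},
\[
A_n\G_n^v(\theta^\star)=\sumi v_i\xi_i-\frac1{\sqrt T}\sumi v_i\{g(X_{i\ell})-g(X_{(i-1)\ell})\}+o_p(1).
\]
For $v=\one$ the middle term telescopes and is $O_p(T^{-1/2})$. For $v=w-\one$ its summands are orthogonal, so its second moment is $O(k/T)$.

\medskip\noindent
\textbf{Proof of \eqref{two}.} The definition of $L$, (F1) and (F2) give $E_x|M_t|^4\le R(x)$ for grid times $t\le2$. Cut $[0,\ell]$ at grid points $0=s_0<\dots<s_N=\ell$ into pieces of length at most $2$, all but the last having length at least $1$. Then $N\le2\ell$, and (F2) gives $E_x|M_\ell|^4\le\ell^2R(x)$. By the Markov property, $\sum_iE|\xi_i|^4\lesssim k\ell^2/T^2=1/k$.

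Let $V_t(x)=E_xM_t^{\otimes2}$ and $\Sigma_n=h^{-1}\pi_0(V_h)$. Under the initial law $\pi_0$ the $\D_jM$ are stationary martingale differences, so $\pi_0(V_t)=t\Sigma_n$ on the grid. Also $V_\ell=\sum_{r<N}P_{s_r}V_{s_{r+1}-s_r}$, where $s_r\ge r$ and $|V_{s_{r+1}-s_r}|\le R$. Thus \eqref{erg} yields $|V_\ell(x)-\ell\Sigma_n|\le R(x)$, and
\[
\sumi E[\xi_i^{\otimes2}\mid\mcf_{(i-1)\ell}]=\frac1T\sumi V_\ell(X_{(i-1)\ell})=\Sigma_n+O_p(k/T).
\]
The left side differs from $\sum_i\xi_i^{\otimes2}$ by a sum of martingale differences, whose second moment is at most $\sum_iE|\xi_i|^4\to0$.

It remains to see that $\Sigma_n\to\Sigma$. In cases (D1) and (J) the It\^o isometry gives $\Sigma_n=\Sigma$; in particular $\Sigma$ is finite. In case (D0) it gives equality of the diagonal blocks. Since $Z_s$ is centered and independent of $X_0$, the off-diagonal block is
\[
2h^{-3/2}\int_0^hE_{\pi_0}\big[(\p_\gam c/c)(X_0)Z_s\{\sigma_2(X_s)-\sigma_2(X_0)\}^\top\big]ds.
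\]
Its squared norm is $\lesssim\sup_{s\le h}E_{\pi_0}|\sigma_2(X_s)-\sigma_2(X_0)|^2$. This tends to zero because $\sigma_2$ is continuous and of polynomial growth.
\end{proof}

From \eqref{two} and (F3) we obtain
\begin{equation}\label{clt}
\sumi\xi_i\cil N(0,\Sigma).
\end{equation}

\subsection{Consistency and linearization}\label{sec:lin}
Let $v\in\{\one,w\}$. The functions
\[
n^{-1}\HH^v_{1,n}(\gam),\qquad T^{-1}\{\HH^v_{2,n}(\gam,\al)-\HH^v_{2,n}(\gam,\al^\star)\}
\]
and their derivatives up to order two are sums of averages of the kind in Lemma \ref{lln}. They therefore converge uniformly in probability to continuous limits which do not depend on $v$. The first limit is $\HH_1(\gam)$, and at $\gam=\gam^\star$ the second is $\HH_2(\al)-\HH_2(\al^\star)$. Assumption \ref{ident} now has two consequences.
\begin{itemize}
\item[(a)] Maximizers of $\HH^v_{1,n}$ tend to $\gam^\star$ in probability, and hence maximizers of $\HH^v_{2,n}(\ges,\cdot)$ tend to $\al^\star$. With probability tending to one they are interior points, and so critical points. In particular $\tes\cip\theta^\star$ and $P(\G^\one_n(\tes)=0)\to1$.
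\item[(b)] $\p_\theta\G_n^v$ converges uniformly in probability to a continuous block lower triangular matrix function $\Gamma(\theta)$, the same for both $v$. The diagonal blocks $\Gamma_\gam$ and $\Gamma_\al$ of $\Gamma(\theta^\star)$ are the Hessians of $\HH_1$ and $\HH_2$ at their maxima, and are negative definite.
\end{itemize}

\begin{Lem}\label{lin}
We have $A_n(\tes-\theta^\star)=O_p(1)$, and
\[
A_n\hat\Gamma_n(\tes-\theta^\star)=-\sumi\xi_i+o_p(1),\qquad
A_n\G_n^{w-\one}(\tes)=\sumi(w_i-1)\xi_i+o_p(1).
\]
\end{Lem}

\begin{proof}
For $v\in\{\one,w-\one\}$ let $K^v=\int_0^1\p_\theta\G_n^v(\theta^\star+s(\tes-\theta^\star))ds$. By \eqref{score},
\begin{equation}\label{mv}
A_n\G_n^v(\tes)=\sumi v_i\xi_i+(A_nK^vA_n^{-1})A_n(\tes-\theta^\star)+o_p(1).
\end{equation}
By (a) and (b), $(K^\one)^{-1}=O_p(1)$, $K^\one-\hat\Gamma_n=o_p(1)$ and $K^{w-\one}=o_p(1)$. These matrices are block lower triangular. Conjugation by $A_n$ only multiplies their lower left block by $\sqrt{\ep_n}\le1$, so it preserves the three bounds. Now \eqref{mv} with $v=\one$, together with \eqref{clt}, gives the first two claims. Then \eqref{mv} with $v=w-\one$ gives the third.
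\end{proof}

\subsection{Proof of Proposition \ref{rate}}
Put $\nu_4=\int z^4\nu_0(dz)$ and $\kappa=EZ_h^4=3h^2+\nu_4h$. We claim that
\[
\frac1{n\kappa}\sumj(\D_jX)^4\cip\pi_0(C^4).
\]
Lemma \ref{step}(3) gives $E_xe^4\le h\kappa R(x)$. By Minkowski's inequality for the sum over $j$, we may therefore replace $\D_jX$ by $C_{t_{j-1}}\D_jZ$. Next, $EZ_h^8/\kappa^2\lesssim1/h$ by (F1), so by \eqref{sum} replacing $(\D_jZ)^4/\kappa$ by $1$ costs $O_p(T^{-1/2})$. Lemma \ref{lln} now proves the claim. With the same lemma and the consistency of $\ges$, we obtain
\begin{align*}
\frac{\sum_j(\D_jX)^4}{\sum_j(\D_jX)^2}&=(3h+\nu_4)(\beta+o_p(1)),\qquad\beta:=\frac{\pi_0(C^4)}{\pi_0(C^2)}>0,\\
U_n&=\Big(1+\frac{\nu_4}{3h}\Big)(\pi_0(C^4)+o_p(1))-2\pi_0(C^2c^2)+\pi_0(c^4)+o_p(1).
\end{align*}

\subsubsection*{Case (J)}
Here $\nu_4>0$, so $U_n\cip\infty$ and $b^\star=\nu_4\beta$.

\subsubsection*{Case (D1)}
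Here $U_n\cip U:=\pi_0((C^2-c^2)^2)$, so $b^\star=\exp(-U-1/U)$ provided that $U>0$. Suppose that $U=0$. Then $C^2=c^2>0$ on the support $\mathcal S$ of $\pi_0$. For $F=1\wedge\operatorname{dist}(\cdot,\mathcal S)$ we have $\pi_0(P_tF)=0$, so $P_tF=0$ on $\mathcal S$ by \eqref{feller}. Thus a path started in $\mathcal S$ stays there. A diffusion started where $C\ne0$ visits both sides of its starting point, so the closed set $\mathcal S$ is also open. Hence $\mathcal S=\R$, which contradicts (D1).

\subsubsection*{Case (D0)}
In $U_n$, replace $\ges$ by $\gam^\star$ and $\D_jX$ by $C_{t_{j-1}}\D_jZ$. By Lemmas \ref{lin} and \ref{step}(3), this costs $O_p(n^{-1/2}+h^{1/2})$. What remains is
\[
\frac1n\sumj C^4_{t_{j-1}}\Big\{\frac{(\D_jZ)^4}{3h^2}-\frac{2(\D_jZ)^2}h+1\Big\}.
\]
The braces are centered, so this is $O_p(n^{-1/2})$ by \eqref{sum}. As $1/n\le h$, we get $U_n=O_p(h^{1/2})$. Therefore $\exp(-1/|U_n|)\le6|U_n|^3=o_p(h)$, and $b^\star=3\beta$. \qed

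\subsection{Proof of Theorem \ref{main}}\label{sec:thm}
\subsubsection*{Existence}
By (a) of Section \ref{sec:lin}, a pair of maximizers of $\HH^w_{1,n}$ and $\HH^w_{2,n}(\ges,\cdot)$ satisfies \eqref{root}.

\subsubsection*{Expansions}
Put $\Xi_n=\sum_i(w_i-1)\xi_i$. By \eqref{two}, $\eb|\Xi_n|^2=\sum_i|\xi_i|^2=O_p(1)$, so $\Xi_n=O_p(1)$. Since $S_n=\hat A_n\G_n^{w-\one}(\tes)$, Lemma \ref{lin} and Proposition \ref{rate} give
\[
S_n=\hat A_nA_n^{-1}\Xi_n+o_p(1)=O_p(1).
\]
By \eqref{xi} this is \eqref{exp2}. For a correctly specified diffusion, $f=\pi_0(f)-g$ is constant, so $\sigma_2=\p_\al a/c$. Lemma \ref{step}(1) and \eqref{neg} then allow us to freeze this integrand at $t_{j-1}$.

Let $\btes$ satisfy \eqref{root}, and let $K$ be the average of $\p_\theta\G_n^\bB$ along the segment from $\tes$ to $\btes$. With probability tending to one we have $\G_n^\one(\tes)=0$, and hence
\[
0=\G_n^\bB(\btes)=\G_n^{w-\one}(\tes)+K(\btes-\tes).
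\]
The matrices $K$ and $\bar\Gamma_n$ are block diagonal, so they commute with $\hat A_n$. By (b), both tend to the invertible matrix $\diag(\Gamma_\gam,\Gamma_\al)$. So, with probability tending to one, $W_n^\bB=-\bar\Gamma_nK^{-1}S_n$, and \eqref{exp1} follows.

\subsubsection*{Limit laws}
We have shown that
\[
W_n=-B^\star\sumi\xi_i+o_p(1),\qquad W_n^\bB=-B^\star\Xi_n+r_{nB}.
\]
The limit of $W_n$ is given by \eqref{clt}. By \eqref{two}, every subsequence has a further subsequence along which, almost surely,
\[
\sumi\xi_i^{\otimes2}\to\Sigma,\qquad\xi^*:=\max_i|\xi_i|\to0,\qquad\eb[1\wedge|r_{nB}|]\to0.
\]
Under $\pb$ the summands of $\Xi_n$ are independent and centered, with total covariance $\sum_i\xi_i^{\otimes2}$. For $\delta>0$ their Lindeberg sum is at most
\[
\Big(\sumi|\xi_i|^2\Big)\,\eb\big[(w_1-1)^2;\ |w_1-1|\,\xi^*>\delta\big]\to0.
\]
So along the further subsequence the $\pb$-law of $W_n^\bB$ tends almost surely to $N(0,B^\star\Sigma B^\star)$. This proves weak convergence in probability.

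If the diagonal entries of $\Sigma$ are positive, the limit law has a continuous distribution function. By P\'olya's theorem \cite[Lemma 2.11]{vdV98}, both distribution functions then converge to it uniformly along the further subsequence, and \eqref{kol} follows.

Finally, in a correctly specified model $-\Gamma_\gam=2\pi_0((\p_\gam c/c)^{\otimes2})$ and $-\Gamma_\al=\pi_0((\p_\al a/c)^{\otimes2})$. The diagonal blocks of $\Sigma$ are positive multiples of these positive definite matrices, so the condition on $\Sigma$ holds. \qed

\end{document}
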